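\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\check{H}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Fab}{[[G]]_{\mathrm{ab}}}

\begin{document}

\title{Cup squares on tiling spaces and Matui's strong AH property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matui asked whether every almost finite groupoid, and in particular every free minimal action of $\bZ^d$ on the Cantor set, has the \emph{strong AH property}, which says that products of transpositions in the topological full group have a well-defined parity. We show that the answer for $\bZ^d$ is yes when $d\le 3$ and no for every $d\ge 4$. The abelianization of the full group is a stable cohomotopy group of the suspension $\Omega$ of the action, and the obstruction is the operation $\Sq^2$ on $\cH^{d-2}(\Omega;\bZ)$. In dimension four this is the cup square modulo $2$. The counterexamples are primitive cubical substitutions, obtained by realizing the mod $2$ cohomology ring of an arbitrary connected finite complex on a tiling space. We also find actions which have the strong AH property but not the split one, and orbit equivalent actions with the same homology whose full groups have different abelianizations.
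\end{abstract}
\maketitle

\section{Introduction}

We are concerned here with the topological full group $[[G]]$ of a free minimal action of $\bZ^d$ on a Cantor set $X$, where $G=X\rtimes\bZ^d$. The basic examples come from aperiodic repetitive tilings of $\bR^d$ by colored unit cubes. An element of $[[G]]$ is then a rule that permutes the tiles, moving each one according to the pattern within a bounded distance of it. Definitions and the results we quote are collected in section \ref{sec:background}.

The problem we address is whether such permutations have a parity. An element which exchanges a clopen set $U$ with a disjoint translate performs infinitely many transpositions on each orbit, and the natural candidate for its parity is the class of $U$ in $H_0(G)\otimes\bZ/2$. Matui \cite{M12,M16} proved that there is an exact sequence
\begin{equation}\label{eq:AH}
H_0(G)\otimes\bZ/2\xrightarrow{\ j\ }\Fab\xrightarrow{\ I\ }H_1(G)\longrightarrow 0,
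\end{equation}
in which $j$ sends the class of $U$ to the class of that element. The parity is well defined exactly when $j$ is injective, and this is the strong AH property. It holds for $d=1$ \cite{M06}. It fails for certain products of shifts of finite type \cite{M16}, but those groupoids are purely infinite. For almost finite groupoids, and already for actions of $\bZ^d$ with $d\ge2$, Matui left the question open; see \cite{M16} and \cite[\S6]{M17}, which also give a sufficient condition in terms of infinitesimals. Li \cite{Li} later extended \eqref{eq:AH} to the left by a map from $H_2(G)$. This settles the question when $H_2(G)=0$, which never happens for our actions if $d\ge2$. Nyland and Ortega \cite{NO} pointed out a companion problem: they knew of no groupoid for which $j$ is injective but \eqref{eq:AH} does not split.

Our approach comes from the work of Liu, Rosenberg and Trevi\~no \cite{LRT}. They showed that the cup product separates tiling spaces with the same cohomology groups, and they tested the integrality of the Chern character by asking whether the square of a degree two class on a four-dimensional cubical substitution can be divided by $2$. We show that the same test decides Matui's question. Writing $\Omega$ for the suspension of the action, we prove the following.
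\begin{enumerate}
\item The group $\Fab$ is the stable cohomotopy group $\pi_s^{d-1}(\Omega)$, and the kernel of $j$ is $\Sq^2\cH^{d-2}(\Omega;\bZ)$ (Theorem \ref{thm:kernel}). For $d=4$ the kernel therefore consists of the cup squares.
\item For $d\le3$, the map $j$ is always injective and \eqref{eq:AH} splits (Corollary \ref{cor:low}).
\item For every $d\ge4$ there is a primitive cubical substitution for which $H_0(G)\otimes\bZ/2\neq0$ and $j=0$ (Theorem \ref{thm:main}). So the strong AH property \emph{fails} for almost finite groupoids.
\item For every $d\ge4$ there is another for which $j$ is injective and \eqref{eq:AH} does not split (Example \ref{ex:nonsplit}).
\end{enumerate}

The proof of (1) builds on Li's description of $[[G]]$ by a $K$-theory spectrum, which we identify in low degrees with a spectrum attached to $\Omega$. For (3) and (4) we need new tilings, since the torsion components of the squares computed in \cite{LRT} are even multiples of generators of $\bZ/4$ and so vanish modulo $2$. Section \ref{sec:cubical} constructs them without computer assistance.

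\section{Topological full groups and their invariants}\label{sec:background}

\subsection{Actions and tilings}
Throughout, $v\mapsto T^v$ is a free minimal action of $\bZ^d$ on a Cantor set $X$. Its groupoid $G$ is almost finite \cite[Lemma 6.3]{M12}. The \textbf{suspension} $\Omega=(X\times\bR^d)/\bZ^d$ is a compact space of dimension $d$, and Poincar\'e duality for $\bZ^d$ gives
\[
H_k(G)=H_k(\bZ^d;C(X,\bZ))\cong\cH^{d-k}(\Omega;\bZ).
\]
In particular $H_0(G)$ is the group of coinvariants of $C(X,\bZ)$. We identify $H_0(G)\otimes\bZ/2$ with $\cH^d(\Omega;\bZ/2)$.

A \textbf{cubical substitution} with expansion $\lambda$ assigns to each of finitely many colors $c$ a coloring $\sigma(c)$ of the $\lambda^d$ unit cubes in $[0,\lambda]^d$. It is \textbf{primitive} if, for some $n$, every color occurs in every $\sigma^n(c)$. Its \textbf{tiling space} consists of the tilings all of whose patches occur in some $\sigma^n(c)$. This is the suspension of the subshift formed by those tilings whose vertices lie on $\bZ^d$. In the primitive case the action is minimal and uniquely ergodic \cite{Sol}, and the image of $H_0(G)$ under the invariant measure is called the \textbf{frequency module}.

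\subsection{The AH sequence}
The \textbf{topological full group} $[[G]]$ is the group of homeomorphisms of $X$ of the form $x\mapsto T^{v(x)}x$, with $v$ locally constant. If $U$ is clopen and $T^vU\cap U=\emptyset$, the \textbf{transposition} $\tau_{U,v}$ equals $T^v$ on $U$, $T^{-v}$ on $T^vU$, and the identity elsewhere. The classes $[1_U]$ of such sets generate $H_0(G)$. Matui's theorem \cite{M12,M16} says that
\[
j([1_U]\otimes1)=[\tau_{U,v}]
\]
defines a homomorphism, and that \eqref{eq:AH} is exact with $I$ the index map. We say that $G$ has the \textbf{strong AH property} if $j$ is injective, and the \textbf{split AH property} if $j$ has a left inverse.

\subsection{Topological tools}
We write $\bS$ for the sphere spectrum and $\eta$ for the generator of $\pi_1\bS=\bZ/2$. For a spectrum $E$ and a compact metrizable space $Z$, let $E(Z)$ be the spectrum of \v Cech cochains, so that $\pi_{-k}E(Z)=\check E^k(Z)$. This functor is the usual function spectrum on finite complexes. It is homotopy invariant, has the Mayer--Vietoris property for closed covers, and turns inverse limits into direct limits. For $E=\bS$ we obtain the \textbf{stable cohomotopy groups} $\pi_s^k(Z)$.

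A symmetric monoidal groupoid $\cC$ has a connective $K$-theory spectrum $K\cC$. We use the following standard facts \cite{Seg,JO}.
\begin{itemize}
\item The functor $K$ preserves finite products and filtered colimits. It takes the groupoid of finite sets to $\bS$ (the Barratt--Priddy--Quillen theorem).
\item The spectra with homotopy only in degrees $0$ and $1$ are the $K\cP$, where $\cP$ is a \textbf{Picard groupoid}, meaning that all its objects are invertible. The space of maps $K\cC\to K\cP$ is naturally equivalent to the groupoid of symmetric monoidal functors $\cC\to\cP$.
\item For an object $U$ of $\cC$, the element $\eta\cdot[U]\in\pi_1K\cC$ is the class of the symmetry of $U\oplus U$.
\end{itemize}

Let $\cB(G)$ be the symmetric monoidal groupoid, under disjoint union, whose objects are the clopen subsets of the spaces $X\times\{1,\dots,n\}$. Its morphisms are the homeomorphisms that are locally of the form $(x,i)\mapsto(T^vx,i')$. The automorphism group of the object $X$ is $[[G]]$. The next result is \cite[Theorem B]{Li}. It is proved there for minimal ample groupoids with comparison and without isolated units, a class that includes ours.

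\begin{theorem}[Li]\label{thm:Li}
The natural map from the classifying space of $[[G]]$ to the base component of the infinite loop space of $K\cB(G)$ is a homology isomorphism. In particular, taking the class of an automorphism of $X$ gives an isomorphism $\Fab\cong\pi_1K\cB(G)$.
\end{theorem}

\section{The abelianization and the cup product}\label{sec:abel}

\subsection{From permutations to cohomotopy}
We first express the two lowest homotopy groups of $K\cB(G)$ in terms of $\Omega$. The first step of the proof is a low-degree case of the principle that $K$-theory commutes with homotopy orbits, due to Thomason \cite{Th} and used for scissors congruence in \cite{BGMMZ}. We prove the case we need directly.

\begin{proposition}\label{prop:spectrum}
There is a map of connective spectra $\Sigma^d\bS(\Omega)\to K\cB(G)$ that is an isomorphism on $\pi_0$ and $\pi_1$. On $\pi_0$ it sends $[1_U]\in H_0(G)=\pi_s^d(\Omega)$ to $[U]$.
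\end{proposition}

\begin{proof}
Let $\cB(X)\subset\cB(G)$ have the same objects, and only those morphisms for which $v=0$. The group $\bZ^d$ acts on $\cB(X)$. In $\cB(G)$ there are translation morphisms $t_v\colon U\to T^vU$, which are monoidal, natural with respect to $\cB(X)$, and satisfy $t_wt_v=t_{v+w}$. They give a map
\begin{equation}\label{eq:orbits}
(K\cB(X))_{h\bZ^d}\longrightarrow K\cB(G).
\end{equation}

\emph{Step 1: the map \eqref{eq:orbits} is an isomorphism on $\pi_0$ and $\pi_1$.} It suffices to show that it induces an equivalence on spaces of maps to $K\cP$, for every Picard groupoid $\cP$. A map from the left side to $K\cP$ is a symmetric monoidal functor $F\colon\cB(X)\to\cP$ together with monoidal natural isomorphisms $\theta_v\colon F(U)\to F(T^vU)$ satisfying $\theta_w\theta_v=\theta_{v+w}$. We claim that $F$ extends uniquely to a symmetric monoidal functor on $\cB(G)$ with $F(t_v)=\theta_v$.

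Every morphism of $\cB(G)$ factors as
\[
U\xrightarrow{\ s\ }\bigoplus_iU_i\xrightarrow{\ \bigoplus t_{v_i}\ }\bigoplus_iT^{v_i}U_i\xrightarrow{\ s'\ }U',
\]
with $s$ and $s'$ in $\cB(X)$. It must therefore be sent to $F(s')\circ\bigoplus\theta_{v_i}\circ F(s)$. This expression does not change when the $U_i$ are reordered, because $F$ is symmetric. It does not change when they are subdivided, because the $\theta_v$ are natural and monoidal. Two factorizations have a common refinement, so the extension is well defined, and it visibly respects sums. Given two composable morphisms, refine until the two decompositions of the middle object agree. The relation $\theta_w\theta_v=\theta_{v+w}$ then shows that composition is respected. This proves the claim.

The same factorization shows that a monoidal transformation between two such functors commutes with the $\theta_v$ if and only if it is natural on $\cB(G)$. So the two mapping spaces are equivalent.

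\emph{Step 2: $K\cB(X)\simeq\bS(X)$ equivariantly.} The definition of $\cB(Z)$ makes sense for every profinite set $Z$, and is contravariant in $Z$ by pullback. If $Z$ is finite, restriction to points identifies $\cB(Z)$ with the groupoid of $Z$-indexed families of finite sets. Hence $K\cB(Z)\simeq\bS^Z$, naturally in $Z$. For general $Z$, every object and morphism of $\cB(Z)$ is defined over a finite quotient. Thus $K\cB(Z)$, like $\bS(Z)$, is the filtered colimit of its values on the finite sets to which $Z$ maps. The equivalence therefore extends to a natural one on all profinite sets, and naturality makes it $\bZ^d$-equivariant for $Z=X$. On $\pi_0$ it sends $[U]$ to $1_U$.

\emph{Step 3: $E(X)_{h\bZ^d}\simeq\Sigma^dE(\Omega)$, naturally in $E$.} For a homeomorphism $T$ of a compact space $Z$, Mayer--Vietoris identifies the cochains on the mapping torus with $E(Z)^{h\bZ}$, which is the fiber of $1-T^*$. The homotopy orbits are the cofiber of the same map, and hence the suspension of the fiber. Both identifications are natural in $(Z,T)$ and in $E$. Since $\Omega$ is obtained from $X$ by forming $d$ successive mapping tori, the assertion follows. For $E=H\bZ$, the resulting isomorphism on $\pi_0$ is the usual one between $H_0(G)$ and $\cH^d(\Omega;\bZ)$, once the orientation is chosen suitably.

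Combining the three steps proves the proposition.
\end{proof}

\subsection{The kernel of $j$}
When $\Sq^2$ is applied to an integral class, reduction modulo $2$ is understood.

\begin{theorem}\label{thm:kernel}
For every free minimal action of $\bZ^d$ on a Cantor set, $\Fab\cong\pi_s^{d-1}(\Omega)$. Moreover, as subgroups of $\cH^d(\Omega;\bZ/2)$,
\[
\ker j=\Sq^2\cH^{d-2}(\Omega;\bZ)\qquad\text{and}\qquad
j^{-1}\bigl(2\,\Fab\bigr)=\Sq^2\cH^{d-2}(\Omega;\bZ/2).
\]
The strong AH property holds if and only if the first of these groups is zero. The split AH property holds if and only if the second is zero.
\end{theorem}

\begin{proof}
The isomorphism comes from Theorem \ref{thm:Li} and Proposition \ref{prop:spectrum}. To identify $j$, consider a transposition $\tau_{U,v}$ and let $W$ be the complement of $U\cup T^vU$. In $\cB(G)$ we have $X\cong U\oplus U\oplus W$, and $\tau_{U,v}$ becomes the symmetry of $U\oplus U$ plus the identity of $W$. Its class is thus $\eta\cdot[U]$. So $j$ is induced by multiplication by $\eta$ from $\pi_s^d(\Omega)$ to $\pi_s^{d-1}(\Omega)$.

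Let $E$ be either $\bS$ or the Moore spectrum $\bS/2$, and put $A=\pi_0E$. In both cases $\pi_1E=\bZ/2$, and $\bS\to\bS/2$ is an isomorphism on $\pi_1$. Since $\dim\Omega=d$, the higher homotopy groups of $E$ do not contribute to $\check E^{d-1}(\Omega)$. The first Postnikov invariant $k_E$ therefore gives an exact sequence
\begin{equation}\label{eq:Steenrod}
\cH^{d-2}(\Omega;A)\xrightarrow{\ k_E\ }\cH^d(\Omega;\bZ/2)\xrightarrow{\ \iota_E\ }\check E^{d-1}(\Omega)\longrightarrow\cH^{d-1}(\Omega;A)\longrightarrow0.
\end{equation}
For $E=\bS$ the invariant is $\Sq^2$, and \eqref{eq:Steenrod} is Steenrod's classical sequence \cite{St}. The map $\eta\colon\Sigma\bS\to\tau_{\le1}\bS$ factors through the nonzero map $\Sigma\bS\to\Sigma H\bZ/2$. Hence $j=\iota_{\bS}$, which proves the first formula.

The invariant $k_{\bS/2}$ is a stable mod $2$ operation of degree two which restricts to $k_{\bS}$ on integral classes. It is therefore $\Sq^2$, the only nonzero such operation. The kernel of the map $\pi_s^{d-1}(\Omega)\to(\bS/2)^{d-1}(\Omega)$ is $2\pi_s^{d-1}(\Omega)$, and the composite of this map with $\iota_{\bS}$ is $\iota_{\bS/2}$. Exactness of \eqref{eq:Steenrod} for $\bS/2$ now gives the second formula. (Compare \cite{LT} for this way of determining the extension.)

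Finally, a left inverse of $j$ vanishes on $2\,\Fab$, so it can exist only if $j^{-1}(2\,\Fab)=0$. Conversely, if that group is zero, then $j$ embeds $H_0(G)\otimes\bZ/2$ in the vector space $\Fab\otimes\bZ/2$, and a linear retraction provides a left inverse.
\end{proof}

\subsection{Dimensions up to four}
The operation $\Sq^2$ vanishes on classes of degree less than two, and is the cup square in degree two. This has two immediate consequences.

\begin{corollary}\label{cor:low}
If $d\le3$, every free minimal action of $\bZ^d$ on a Cantor set has the split AH property. In particular
\[
\Fab\cong H_1(G)\oplus\bigl(H_0(G)\otimes\bZ/2\bigr),
\]
and there is a homomorphism $[[G]]\to H_0(G)\otimes\bZ/2$ that sends each $\tau_{U,v}$ to the class of $1_U$.
\end{corollary}

\begin{corollary}\label{cor:four}
If $d=4$, a transposition $\tau_{U,v}$ is a product of commutators in $[[G]]$ if and only if $[1_U]\equiv x\smile x \pmod 2$ for some $x\in\cH^2(\Omega;\bZ)$.
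\end{corollary}

\section{Cubical substitutions with prescribed cohomology}\label{sec:cubical}

On a four-dimensional torus every cup square is even, so it is not obvious that the obstruction of Theorem \ref{thm:kernel} ever occurs. In this section we show that tiling spaces are subject to no restriction of this kind.

\begin{theorem}\label{thm:realize}
Let $d\ge2$, and let $Y$ be a connected finite simplicial complex of dimension at most $d$. Let $\lambda$ be a sufficiently large even integer divisible by the order of the torsion subgroup of $H_*(Y;\bZ)$. Then there is a primitive cubical substitution with expansion $\lambda$, whose subshift is free, and a map $\phi$ from its tiling space $\Omega$ to $Y$, with the following properties.
\begin{enumerate}
\item The map $\phi^*\colon H^*(Y;\bZ/2)\to\cH^*(\Omega;\bZ/2)$ is an isomorphism.
\item In integral cohomology $\phi^*$ is injective, and $\cH^k(\Omega;\bZ)=\phi^*H^k(Y;\bZ)\oplus D^k$ for $k\le d$, where
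\[
D^k\cong\bigoplus_{i\ge1}H^{k-i}(Y;\bZ)\otimes\bZ[1/\lambda]^{\binom di}.
\]
\item The frequency module is $\bZ[1/\lambda]$.
\end{enumerate}
\end{theorem}

The tiles will be small maps from a cube to $Y$. We first compute the homology of the complex they form, and then design a substitution which kills the classes we do not want. We may assume that $Y$ has an edge, and we fix one with endpoints $a$ and $a'$. Distances in $\bR^d$ are taken in the maximum norm.

\subsection{The complex of tiles}
Give $\bR^d$ its standard decomposition into unit cubes and their faces. A \textbf{labeling} of a cell assigns vertices of $Y$ to its vertices, in such a way that the labels used span a simplex. A \textbf{tile} is a labeling of $[0,1]^d$; the tiles will be our colors. A \textbf{configuration} is a map $y$ from $\bZ^d$ to the vertices of $Y$ which restricts to a labeling of every cell. By multilinear interpolation it extends to a map $\bar y\colon\bR^d\to Y$.

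Let $\Gamma=\Gamma(Y)$ be the finite $d$-dimensional complex with one cell for each translation class of labeled cells, attached by restricting labels. Interpolation defines $f\colon\Gamma\to Y$, and forgetting the labels defines $p\colon\Gamma\to\bT^d$. Put
\[
g=(f,p)\colon\Gamma\to Y\times\bT^d,\qquad N=\ker\bigl(g_*\colon H_d(\Gamma)\to H_d(Y\times\bT^d)\bigr).
\]
Homology is integral. We regard $H_d(\Gamma)$ as the group of cycles in the free abelian group $C_d(\Gamma)$ on the tiles.

Suppose that a configuration $y$ has a constant value $b$ outside a finite set. Writing $[b]$ for the constant tile, we put
\[
\beta(y)=\sum_e\bigl([y|_e]-[b]\bigr)\in C_d(\Gamma),
\]
where $e$ runs over the unit cubes. We call $y$ a \textbf{bubble} if $b=a$ and $\bar y$ represents zero in $\pi_d(Y,a)$. In that case $\beta(y)\in N$. Indeed, identify the opposite faces of a large cube. Then $y$ and the constant configuration give two maps from a torus to $\Gamma$. The difference of their fundamental cycles is $\beta(y)$, and the two maps become homotopic after composition with $g$.

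\begin{lemma}\label{lem:complex}
The relative homology groups $H_k(g)$ vanish for $k\le d$. The group $N$ is generated by the cycles $\beta(y)$ of bubbles, and every tile occurs in a bubble.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a simplex with vertex set $V$, and fix $b\in V$. The labelings of a cell $e$ form a basis of the tensor product of copies of $\bZ[V]$ indexed by the vertices of $e$. Passing to a face applies the augmentation to the factors that are dropped. Now change to the basis of $\bZ[V]$ consisting of $b$ and the differences $u-b$ with $u\neq b$. A basic tensor carries differences on some set $F$ of vertices. It restricts to the corresponding tensor on each face containing $F$, and to zero on the other faces.

Consequently $C_*(\Gamma)$ is a direct sum of subcomplexes, indexed by the translation classes of the sets $F$ together with the differences they carry. The summand with $F=\emptyset$ is $C_*(\bT^d)$, and $p_\#$ is the projection onto it. A summand with $F\ne\emptyset$ has one generator for each cell of $\bR^d$ containing $F$, so it is a tensor product of $d$ complexes, one for each coordinate. If the coordinate takes two values on $F$, the factor is a single edge. If it takes one value, the factor consists of a vertex and its two adjacent edges. Either factor has homology $\bZ$, concentrated in degree one. Hence the summand has homology $\bZ$, concentrated in degree $d$ and generated by the sum $z_F$ of all the $d$-cubes containing $F$.

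It follows that $H_k(g)=0$ for $k\le d$, and that the $z_F$ generate $N$. Let $y$ have the label $u$ at each point of $F$ that carries $u-b$, and the label $b$ elsewhere. Expanding $u=b+(u-b)$ gives $\beta(y)=\sum_{\emptyset\ne F'\subseteq F}z_{F'}$. By induction on $|F|$, every $z_F$ is an integer combination of such cycles $\beta(y)$.

Next let $Y$ be any finite complex. If $Y$ is the union of subcomplexes $Y_1$ and $Y_2$, then $\Gamma(Y)=\Gamma(Y_1)\cup\Gamma(Y_2)$ and $\Gamma(Y_1\cap Y_2)=\Gamma(Y_1)\cap\Gamma(Y_2)$. We get a Mayer--Vietoris sequence
\[
H_k(g_{Y_1})\oplus H_k(g_{Y_2})\longrightarrow H_k(g_Y)\longrightarrow H_{k-1}(g_{Y_1\cap Y_2}).
\]
Induction on the number of simplices shows that $H_k(g)=0$ for $k\le d$, and that $H_{d+1}(g)$ is generated by the images of the corresponding groups for the simplices of $Y$. Since $N$ is the image of $H_{d+1}(g)$, it is generated by cycles $\beta(y)$, where $y$ takes its values in one simplex and equals a vertex $b$ outside a finite set.

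Finally, let $Y$ be connected and let $y$ be such a configuration. Enclose its nonconstant part in a large cube. Surround that cube by concentric cubical shells labeled by the successive vertices of an edge path from $b$ to $a$, and use the label $a$ beyond them. The result $y'$ is a bubble, because its interpolation factors through a simplex with an interval attached. Let $y''$ be the bubble with the same shells and the constant label $b$ inside. Then $\beta(y)=\beta(y')-\beta(y'')$, so bubbles generate $N$. Any given tile occurs in some such $y$, and hence in $y'$.
\end{proof}

\subsection{The substitution}
We begin with some choices that do not depend on $\lambda$. By Lemma \ref{lem:complex} there are bubbles $y_1,\dots,y_k$ whose cycles generate $N$ and which together contain every tile. As $N$ is free, there are homomorphisms $b_i\colon N\to\bZ$ such that
\[
z=\sum_ib_i(z)\beta(y_i)\qquad(z\in N).
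\]
Choose $R$ so that each $y_i$ differs from $a$ at fewer than $R^d$ sites. The \textbf{marker} is the bubble that equals $a'$ on $\{1,\dots,R\}^d$ and $a$ elsewhere.

Let $N'\subset H_d(\Gamma)$ be the preimage of the torsion subgroup of $H_d(Y\times\bT^d)$. The quotient $C_d(\Gamma)/N'$ is torsion-free, so we can fix a projection $P\colon C_d(\Gamma)\to N'$. The coefficients of an element of $N'$ sum to zero, since this sum is its image in $H_d(\bT^d)=\bZ$.

We now define a preliminary rule $\sigma_0$. For $t\in\bZ^d$, let $r(t)=\lfloor t/\lambda+1/2\rfloor$, computed coordinatewise. For $t\in\{0,\dots,\lambda\}^d$, let $h(t)$ be the distance from $t$ to the boundary of $[0,\lambda]^d$. From each vertex of $Y$ fix an edge path to $a$. Given a tile $c$, let $c_0=c(0),c_1,c_2,\dots$ be the path from $c(0)$, continued by the constant $a$ once it ends. Label the points of $\{0,\dots,\lambda\}^d$ by
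\[
t\longmapsto\begin{cases}c(r(t))&\text{if }h(t)\le1,\\ c_{h(t)-2}&\text{if }h(t)\ge2.\end{cases}
\]
Outside a boundary layer of bounded thickness, all these labels equal $a$. We place one marker at a fixed position near the center, and call the result $\sigma_0(c)$. The labels of every unit cube span a simplex, because $h$ varies by at most one on it. The labels on a face of $[0,\lambda]^d$ depend only on the corresponding face of $c$. Thus $\sigma_0$ acts on configurations and defines a cellular self-map of $\Gamma$.

\begin{lemma}\label{lem:homotopy}
Let $\sigma$ be obtained from $\sigma_0$ by inserting any number of bubbles, in disjoint boxes, into the region of each $\sigma_0(c)$ that is labeled $a$. Then $g\sigma\simeq(1\times\lambda)g$.
\end{lemma}

\begin{proof}
We have $p\sigma=\lambda p$. Inside each top cell, first contract the bubbles and the marker. On the cube $\{h\ge2\}$ the remaining map to $Y$ factors through an interval, and we contract it to $c(0)$, keeping the boundary fixed. These homotopies are stationary on the $(d-1)$-skeleton. The resulting map sends every cell of $\Gamma$ into the simplex spanned by its labels, as does $f$. A straight-line homotopy joins the two.
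\end{proof}

The torsion in $H_d(Y\times\bT^d)$ lies in the summands $H_{d-i}(Y)\otimes H_i(\bT^d)$ with $i\ge1$, because $\dim Y\le d$. By our divisibility assumption, $1\times\lambda$ kills it. Lemma \ref{lem:homotopy} therefore gives $\sigma_{0\#}N'\subset N$. We also have
\[
\sigma_{0\#}[c]=\lambda^d[a]+O(\lambda^{d-1}).
\]
The leading term cancels on chains whose coefficients sum to zero. So $\sigma_{0\#}P[c]$ is an element of $N$ of size $O(\lambda^{d-1})$. Choose an integer $m=O(\lambda^{d-1})$ greater than all the numbers $|b_i(\sigma_{0\#}P[c])|$, and put
\[
n_i(c)=m-b_i(\sigma_{0\#}P[c]),\qquad\text{so that }1\le n_i(c)\le2m.
\]

Our substitution $\sigma$ is obtained by inserting $n_i(c)$ copies of $y_i$ into $\sigma_0(c)$, for every $i$. We keep them separated from each other, from the marker and from the boundary layer by sites labeled $a$. There is room for this when $\lambda$ is large, since the bubbles occupy volume $O(\lambda^{d-1})$. Every tile occurs in every $\sigma(c)$, so $\sigma$ is primitive. On chains,
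\[
\sigma_\#[c]=\sigma_{0\#}[c]-\sigma_{0\#}P[c]+m\sum_i\beta(y_i).
\]
An element $z\in N$ satisfies $Pz=z$ and has coefficient sum zero. Hence
\begin{equation}\label{eq:kill}
\sigma_\#N=0.
\end{equation}

\subsection{The tiling space}
The next lemma is the Anderson--Putnam argument \cite{AP}, applied to the complex $\Gamma$.

\begin{lemma}\label{lem:limit}
The translation action on the tiling space $\Omega$ of $\sigma$ is free, and $\Omega\cong\varprojlim(\Gamma,\sigma)$.
\end{lemma}

\begin{proof}
Let $\cT$ be the compact space of all translates, by vectors in $\bR^d$, of all configurations. The substitution acts on $\cT$. Recording the labeled cell at the origin, and the position of the origin in it, gives a continuous surjection $q\colon\cT\to\Gamma$ with $q\sigma=\sigma q$.

We first show that $\sigma$ is injective on $\cT$. In a configuration $\sigma(y)$, consider the nearest-neighbor components of the set of sites labeled $a'$. A component that meets a boundary layer contains a line segment with at least $\lambda/4>R$ sites; here we use $d\ge2$. A component in a copy of some $y_i$ has fewer than $R^d$ sites. So the components that are translates of $\{1,\dots,R\}^d$ are exactly the markers. They determine the grid $\lambda\bZ^d$, and then $y(v)=\sigma(y)(\lambda v)$ determines $y$.

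Thus $\sigma$ is a homeomorphism of the nonempty translation-invariant compact set $\Omega'=\bigcap_n\sigma^n\cT$. If $v$ is a period of $\omega\in\Omega'$, then $\lambda^{-n}v$ is a period of $\sigma^{-n}\omega$, and so lies in $\bZ^d$. This holds for all $n$, so $v=0$.

Next we check that $\sigma$ forces the border. Let $e$ be a closed cell and let $t$ be a lattice point within distance one of $\lambda e$. Either $e$ is a $d$-cube and $t\in\lambda e$, or the label of $\sigma(y)$ at $t$ is $y(r(t))$ with $r(t)$ a vertex of $e$. In both cases the label is determined by $y|_e$. It follows that
\begin{equation}\label{eq:border}
y|_e\text{ determines }\sigma^n(y)\text{ within distance }\lambda^{n-1}\text{ of }\lambda^ne.
\end{equation}
Hence any patch of an element of $\Omega'$ is forced by some $\sigma^n(c)$. Since $c$ occurs in the interior of every $\sigma(c')$, the patch occurs in every $\sigma^{n+1}(c')$. So $\Omega'\subset\Omega$, and equality holds by minimality.

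The map $\omega\mapsto(q\sigma^{-n}\omega)_{n\ge0}$ from $\Omega$ to $\varprojlim(\Gamma,\sigma)$ is continuous, and it is injective by \eqref{eq:border}. It is surjective because $\sigma$ identifies $\Omega$ with $\varprojlim(\cT,\sigma)$, and an inverse limit of surjections of compact spaces is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Take $\phi=fq$, and let $A$ be $\bZ$ or $\bZ/2$. By Lemma \ref{lem:complex} and the universal coefficient theorem, $H^k(g;A)=0$ for $k\le d$, and $H^{d+1}(g;A)=\mathrm{Hom}(H_{d+1}(g),A)$. Therefore
\[
g^*\colon H^k(Y\times\bT^d;A)\to H^k(\Gamma;A)
\]
is bijective for $k<d$. For $k=d$ it is injective, and its image consists of the classes that vanish on $N$. By \eqref{eq:kill}, this image contains the image of $\sigma^*$. Together with Lemmas \ref{lem:homotopy} and \ref{lem:limit}, this shows that $g^*$ induces an isomorphism
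\[
\varinjlim\bigl(H^k(Y\times\bT^d;A),(1\times\lambda)^*\bigr)\cong\cH^k(\Omega;A)\qquad(k\le d).
\]
The bonding map multiplies the summand $H^{k-i}(Y;A)\otimes H^i(\bT^d;\bZ)$ by $\lambda^i$. This gives (2). It also gives (1), because $\lambda$ is even and both sides of (1) vanish above degree $d$.

For (3), the frequencies of the tiles form a real cycle $\nu$ on $\Gamma$ with coefficient sum one, and $\sigma_\#\nu=\lambda^d\nu$. So $\nu$ annihilates the summands of $g^*H^d(Y\times\bT^d;\bZ)$ with $i<d$, and takes the value $1$ on the volume class. Frequencies at level $n$ of the inverse limit are $\lambda^{-nd}\nu$. Hence the frequency module is $\bZ[1/\lambda]$.
\end{proof}

\section{Failure of the strong AH property in dimensions four and higher}\label{sec:failure}

\subsection{The counterexample}
Let $G$ be the groupoid of a substitution given by Theorem \ref{thm:realize}. The groups $D^k$ are uniquely $2$-divisible, so their classes reduce to zero modulo $2$. Theorem \ref{thm:kernel} therefore gives
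\begin{equation}\label{eq:transfer}
\begin{gathered}
H_0(G)\otimes\bZ/2\cong H^d(Y;\bZ/2),\\
\ker j\cong\Sq^2H^{d-2}(Y;\bZ),\qquad j^{-1}(2\,\Fab)\cong\Sq^2H^{d-2}(Y;\bZ/2).
\end{gathered}
\end{equation}
Comparing the sequences \eqref{eq:Steenrod} for $Y$ and $\Omega$, we see that $\phi^*$ identifies $\pi_s^{d-1}(Y)$ with the preimage of the summand $H^{d-1}(Y;\bZ)$. The preimage of $D^{d-1}$ is an extension of a uniquely $2$-divisible group by a group killed by $2$, so it splits. Thus
\begin{equation}\label{eq:ab}
\Fab\cong\pi_s^{d-1}(Y)\oplus D^{d-1}.
\end{equation}
From now on $d\ge4$, the expansion $\lambda$ is a large power of $2$, and each complex $Y$ is replaced by a homotopy equivalent simplicial complex of dimension $d$.

\begin{theorem}\label{thm:main}
For every $d\ge4$ there is a free, minimal, uniquely ergodic $\bZ^d$-subshift, given by a primitive cubical substitution, such that
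\[
H_0(G)\otimes\bZ/2=\bZ/2\qquad\text{and}\qquad j=0.
\]
Every transposition in $[[G]]$, and indeed every element of index zero, is a product of commutators. Consequently, the strong AH property holds for all free minimal actions of $\bZ^d$ on the Cantor set if and only if $d\le3$.
\end{theorem}

\begin{proof}
Take $Y=S^{d-2}\cup_\eta e^d$, the $(d-4)$-fold suspension of $\mathbb{CP}^2$. The generator of $H^2(\mathbb{CP}^2;\bZ)$ squares to a generator of $H^4(\mathbb{CP}^2;\bZ)$, and $\Sq^2$ commutes with suspension. So $\Sq^2$ maps $H^{d-2}(Y;\bZ)$ onto $H^d(Y;\bZ/2)=\bZ/2$, and \eqref{eq:transfer} gives $j=0$. By \eqref{eq:AH}, the index map is then injective on $\Fab$. The last assertion follows with Corollary \ref{cor:low}.
\end{proof}

\subsection{Further examples}
Table \ref{tab:examples} compares this example with three others. Its entries come from Theorem \ref{thm:realize} and \eqref{eq:ab}.

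\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}
\hline
$Y$ & $H_0(G)$ & $H_1(G)$ & $\Fab$ & AH property\\
\hline
$S^{d-2}\cup_\eta e^d$ & $\bZ\oplus\Lambda^n$ & $\Lambda^{2d}$ & $\Lambda^{2d}$ & not strong\\
$S^{d-2}\vee S^d$ & $\bZ\oplus\Lambda^n$ & $\Lambda^{2d}$ & $\Lambda^{2d}\oplus\bZ/2$ & split\\
\hline
$M\cup_\eta e^d$ & $\bZ\oplus\Lambda$ & $\Lambda^d\oplus\bZ/2$ & $\Lambda^d\oplus\bZ/4$ & strong, not split\\
$M\vee S^d$ & $\bZ\oplus\Lambda$ & $\Lambda^d\oplus\bZ/2$ & $\Lambda^d\oplus(\bZ/2)^2$ & split\\
\hline
\end{tabular}
\medskip
\caption{Here $\Lambda=\bZ[1/2]$, $n=1+\binom d2$, and $M=S^{d-2}\cup_2e^{d-1}$.}
\label{tab:examples}
\end{table}

\begin{example}[Strong but not split]\label{ex:nonsplit}
Let $Y=M\cup_\eta e^d$, where the top cell is attached to the bottom sphere of the Moore space $M$. Then $H^{d-2}(Y;\bZ)=0$, so $j$ is injective. On the other hand, restriction to the subcomplex $S^{d-2}\cup_\eta e^d$ is an isomorphism on mod $2$ cohomology in degrees $d-2$ and $d$. Hence $\Sq^2$ maps $H^{d-2}(Y;\bZ/2)$ onto $H^d(Y;\bZ/2)$, and \eqref{eq:AH} does not split. The group $\pi_s^{d-1}(Y)$ is $\bZ/4$, and an odd transposition represents twice its generator. This is an example of the kind sought in \cite{NO}.
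\end{example}

\begin{example}[Same homology, different abelianizations]
The two complexes in each half of Table \ref{tab:examples} have isomorphic integral cohomology groups. So the two actions have isomorphic groups $H_k(G)$ for every $k$. All four actions are uniquely ergodic with frequency module $\bZ[1/2]$, and are therefore orbit equivalent by \cite{GMPS}. Nevertheless their full groups have four different abelianizations. When $d=4$, the two members of each pair are told apart by the mod $2$ cup product.
\end{example}

\begin{example}[Kernels of every finite size]
Let $Y$ be a wedge of $r$ copies of $S^{d-2}\cup_\eta e^d$, $s$ copies of $M\cup_\eta e^d$, and $t$ copies of $S^d$. By \eqref{eq:transfer}, the vector spaces
\[
\ker j\ \subseteq\ j^{-1}(2\,\Fab)\ \subseteq\ H_0(G)\otimes\bZ/2
\]
have dimensions $r$, $r+s$ and $r+s+t$. So in each dimension $d\ge4$, every pair of nested subspaces of a finite-dimensional $\bZ/2$-vector space arises in this way.
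\end{example}

\subsection{Scope of the examples}
In Theorem \ref{thm:main}, the integral class pulled back from the top cell of $Y$ has frequency zero. The failure of the strong AH property is thus invisible in the frequency module, and these examples do not decide the gap-labeling questions of \cite{LRT}. Our substitutions also have many colors and a large expansion. It would be interesting to find a small one. Corollary \ref{cor:four} reduces that search to finding an odd cup square, which is a computation of the kind carried out in \cite{LRT}.

\end{document}
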